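\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\gr}{gr}

\title{\bf Splitting and Descent for Higher Vector Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
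We show that the semi-direct product of del Hoyo and Trentinaglia is an equivalence of $\infty$-categories between representations up to homotopy and higher vector bundles, with no cleavages and no flatness conditions. This holds over every simplicial manifold, and it remains true after pulling back along any hypercover. In particular, the derived category of representations up to homotopy of a (higher) Lie groupoid is Morita invariant. We also classify higher vector bundles up to stable isomorphism, by a representation together with finitely many $K$-theory classes.
\end{abstract}

\tableofcontents

\section{Introduction}

Lie groupoids and their higher analogs are finite-dimensional presentations of singular spaces, such as orbifolds, leaf spaces and classifying stacks. One space has many presentations, which are linked by hypercovers. A construction on groupoids says something about the underlying space only when it is Morita invariant, that is, unchanged by hypercovers.

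The linear algebra of a Lie groupoid is carried by its representations up to homotopy, defined by Arias Abad and Crainic \cite{ac}. Those with two terms correspond to VB-groupoids \cite{gsm}, and this geometric picture led to a proof of their Morita invariance \cite{dho}. For any number of terms, del Hoyo and Trentinaglia \cite{dht} attach to a representation $E$ of a higher Lie groupoid $G$ a higher vector bundle $G\ltimes E$, the \emph{semi-direct product}. Their main theorem says that $\ltimes$ is an equivalence onto the category of higher vector bundles equipped with a normal weakly flat cleavage, with weakly flat morphisms as arrows.

These restrictions are real. Examples in \cite[\S5]{dht} show that a bundle may have no cleavage and that a morphism may fail to be weakly flat. One is therefore led to ask how the category of \emph{all} higher vector bundles relates to representations, and whether the answer depends on the presentation $G$. This paper addresses both questions.

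We allow $G$ to be any simplicial manifold, and call a simplicial vector bundle over $G$ a \emph{higher vector bundle} if it is a left fibration of finite order. Over a higher Lie groupoid this is the notion of \cite{dht}. Let $VB^N(G)$ be the category of those of order $N$, with all morphisms, and let $Rep^N_{\geq0}(G)$ be that of representations up to homotopy in degrees $0,\dots,N$. Both have mapping spaces, whose $r$-simplices are the morphisms over $G\times\Delta[r]$. Here is our main result.

\begin{theorem}\label{thm:main}
Let $q:H\to G$ be a hypercover of simplicial manifolds, for instance an identity. For every $N\geq0$ the functor
$$\Phi:Rep^N_{\geq0}(G)\to VB^N(H),\qquad \Phi(E)=q^*(G\ltimes E),$$
is an equivalence of $\infty$-categories. Explicitly:
\begin{enumerate}[i)]
\item every object of $VB^N(H)$ is homotopy equivalent to some $\Phi(E)$;
\item $\Map(E,F)\to\Map(\Phi E,\Phi F)$ is a homotopy equivalence, and the $r$-th homotopy group of either side is $H^{-r}\Hom_G(E,F)$.
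\end{enumerate}
\end{theorem}

Here $\Hom_G(E,F)$ is the usual complex of morphisms. Square brackets will denote homotopy categories, and $Rep^\infty(G)$ is the dg-category of all bounded representations up to homotopy.

\begin{corollary}\label{cor:main}
Let $q:H\to G$ be a hypercover of simplicial manifolds.
\begin{enumerate}[a)]
\item Both $\ltimes:Rep^N_{\geq0}(G)\to VB^N(G)$ and $q^*:VB^N(G)\to VB^N(H)$ are equivalences of $\infty$-categories.
\item The pullback $q^*:Rep^\infty(G)\to Rep^\infty(H)$ is a quasi-equivalence of dg-categories. In particular, it gives an equivalence of derived categories $Rep^\infty[G]\simeq Rep^\infty[H]$, and isomorphisms in cohomology with coefficients in any bounded representation up to homotopy.
\end{enumerate}
\end{corollary}

Our second theorem measures what is lost by working up to homotopy. Call $V,W\in VB^N(G)$ \emph{stably isomorphic} if $V\oplus T\cong W\oplus T'$ for some acyclic semi-direct products $T,T'$ of order $N$. Let $K_n\subset V_n$ be the common kernel of the positive faces, let $t:G_n\to G_0$ be the last vertex, and put
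$$\kappa_n(V)=[K_n]-t^*[K_n|_{G_0}]\ \in\ KO(G_n,G_0):=\ker\big(KO(G_n)\to KO(G_0)\big).$$
Write $E_V$ for a representation with $G\ltimes E_V\simeq V$. It is unique up to homotopy equivalence.

\begin{theorem}\label{thm:K}
For every simplicial manifold $G$, the assignment $V\mapsto(E_V,\kappa_1(V),\dots,\kappa_{N-1}(V))$ is a bijection
$$\frac{VB^N(G)}{\text{stable isomorphism}}\ \longrightarrow\ \frac{Rep^N_{\geq0}(G)}{\text{homotopy equivalence}}\times\prod_{0<n<N}KO(G_n,G_0).$$
A bundle is stably isomorphic to a semi-direct product if and only if these classes vanish. Every $V\in VB^N(G)$ is a direct summand, with acyclic complement, of a semi-direct product of order $N$.
\end{theorem}

Let us compare with earlier work. When $G$ is a higher Lie groupoid and $q=\id$, a bijection between homotopy classes of objects is announced in \cite[\S8]{dht}. Trentinaglia \cite{tr} splits morphisms and proves that the representation obtained by splitting a bundle is independent of choices. He also outlines, with details deferred, the equivalence of homotopy categories. Theorem \ref{thm:main} contains that equivalence, and extends it to the full mapping spaces, to bases without the Kan condition, and to hypercovers.

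Morita invariance of the derived category was conjectured in \cite{ac}, and its version for higher vector bundles is a problem in \cite[\S8]{dht}. The two-term case over Lie groupoids is proved in \cite{dho}. Invariance of cohomology with arbitrary coefficients is proved for Lie groupoids in \cite{dhos}; see also \cite{brahic} for explicit transfer operators. The introduction of \cite{dhos} leaves open the cohomology of higher Lie groupoids and the derived category, and Corollary \ref{cor:main} settles both. Related results are the descriptions of homotopy limits of dg-categories in \cite{bhw,ao}, and the descent of twisted complexes along open covers in \cite{wei}. The bibliography of \cite{kt} lists a work entitled \emph{Representations up to homotopy and perfect complexes over differentiable stacks}. We have not been able to consult it, and it may overlap with Corollary \ref{cor:main}\,b). We know of no precedent for Theorem \ref{thm:K} beyond the M\"obius band example of \cite[\S5]{dht}.

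The method adapts classical ideas. We replace cleavages by the bisimplicial space of prisms that Dress used for the Serre spectral sequence \cite{dress}. The representation is then built as a twisting cochain, by an induction in the manner of Brown \cite{brown} and Kadeishvili \cite{kad}. The main theorem of \cite{dht} is not used.

\smallskip

{\bf Organization:} Section 2 fixes conventions on higher vector bundles and hypercovers. Section 3 describes the acyclic bundles and shows that weak equivalences are homotopy equivalences. Section 4 characterizes the semi-direct product by a universal property. Section 5 studies the space of prisms, and Section 6 uses it to prove Theorem \ref{thm:main}. Section 7 proves Theorem \ref{thm:K}, and Section 8 lists some remaining questions.

\section{Higher vector bundles and hypercovers}

We fix notation, extend higher vector bundles to arbitrary simplicial bases, and recall hypercovers and the form of cohomological descent that we need.

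\medskip

Manifolds are Hausdorff, second countable and finite-dimensional. Vector bundles are real and of constant finite rank, so each one is a summand of a trivial bundle. Taking global sections is exact on sheaves of $C^\infty$-modules.

If a cochain complex of vector bundles is bounded above and exact in degrees $>k$, fiberwise or as sheaves, then it splits from the top down, and its $k$-cocycles form a sub-bundle. Applying this to a mapping cone, a fiberwise quasi-isomorphism between nonnegatively graded chain complexes of vector bundles is a homotopy equivalence.

As in \cite{dht}, faces are written $d_i$ and degeneracies $u_j$. The first and last $k$-dimensional faces of a simplex are $s_k$ and $t_k$, with $s=s_0$ and $t=t_0$. The top simplex of $\Delta[n]$ is $\iota$. We regard $G_0\subset G_n$ through the degeneracies.

A {\bf left fibration} of simplicial sets is a map with the lifting property for the horns $\Lambda^k[n]\subset\Delta[n]$, $0\leq k<n$. It then has that property for all left anodyne maps, which include $\{0\}\subset\Delta[n]$. We use three results of Joyal, see \cite[2.1.2.7, 2.1.3.3, 2.1.3.4]{htt}:
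\begin{enumerate}[(F1)]
\item if $A\subset B$ is left anodyne and $C\subset D$ is any inclusion, then $(A\times D)\cup(B\times C)\subset B\times D$ is left anodyne;
\item a left fibration over a Kan complex is a Kan fibration;
\item a left fibration with contractible fibers is a trivial fibration.
\end{enumerate}

\begin{definition}
Let $V\to G$ be a simplicial vector bundle over a simplicial manifold, and put $K_n=\bigcap_{i>0}\ker d_i\subset V_n$, with $K_0=V_0$. We call $V$ a {\bf higher vector bundle of order $N$} if $V\to G$ is a left fibration of simplicial sets and $K_n=0$ for $n>N$.
\end{definition}

By (F2), this agrees with \cite[\S5]{dht} when $G$ is a higher Lie groupoid.

\begin{lemma}\label{lem:lifts}
Let $V\to G$ be a higher vector bundle. Then each $K_n$ is a sub-bundle. If $S$ is $\Delta[n]\times\Delta[p]$, or $\Lambda^k[m]$ with $k<m$, then the lifts to $V$ of a smooth family of maps $S\to G$ form a vector bundle over the parameter manifold.
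\end{lemma}

\begin{proof}
In both cases $S$ is built from its first vertex by filling finitely many left horns. For $\Delta[n]\times\Delta[p]$, attach the chains starting at $(0,0)$, by increasing length, along their $0$-horns. For $\Lambda^k[m]$, build the face $\{0,\dots,k\}$ in this way. Then attach the subsets $\alpha\neq[m]$ with $k\in\alpha$ and $\max\alpha>k$, by increasing size, along their horns at the vertex $k$.

Filling an $(l,j)$-horn increases the dimension of the space of lifts by that of $\bigcap_{i\neq j}\ker d_i$ in the corresponding fiber of $V_l$. Only dimensions $l<m$ occur in building $\Lambda^k[m]$. By induction on $m$, the spaces of lifts of $(m,k)$-horns have constant dimension, and hence so do the kernels of the surjective horn maps on $V_m$. Thus all the spaces in the statement have constant dimension. They are kernels of vector bundle maps, so they form vector bundles.
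\end{proof}

The {\bf core} of $V$ is the chain complex $(K_\bullet|_{G_0},d_0)$. By Dold--Kan it is a summand of the complex $(V|_{G_0},\sum(-1)^id_i)$, with contractible complement. We write $V|_x$ for the simplicial vector space over $x\in G_0$. A morphism $V\to W$ over $G$ is a {\bf weak equivalence} if each $V|_x\to W|_x$ is one. We call $V$ {\bf acyclic} if each $V|_x$ is contractible, which by (F3) means that $V\to G$ is a trivial fibration.

The simplicial vector space $\Map(V,W)$ has as $r$-simplices the morphisms $V\times\Delta[r]\to W\times\Delta[r]$ over $G\times\Delta[r]$. Its edges are the {\bf homotopies}.

A function on $n$-simplices is {\bf normalized} if it vanishes on the images of all the $u_j$.

\begin{lemma}\label{lem:projector}
Let $U_n$, $n\geq0$, be vector bundles with degeneracies and positive faces satisfying the simplicial identities. The normalized functions are a direct summand of the smooth fiberwise linear functions on $U_n$, naturally in $U$.
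\end{lemma}

\begin{proof}
Given $c$, put $c^0=c$ and $c^{j+1}=c^j-c^ju_jd_{j+1}$ for $j<n$. Then $c^{j+1}u_j=0$. For $i<j$ we have $u_jd_{j+1}u_i=u_iu_{j-1}d_j$, so $c^{j+1}u_i=0$ by induction. Hence $c\mapsto c^n$ is a natural projection onto the normalized functions.
\end{proof}

Given a map $q:H\to G$ of simplicial manifolds, let $M_n\subset G_n\times(H_{n-1})^{n+1}$ consist of the simplices of $G$ together with a lift of their boundary, and put $M_0=G_0$. We call $q$ a {\bf hypercover} if each $M_n$ is an embedded submanifold and each $H_n\to M_n$ is a surjective submersion, see \cite{zhu,dhos}. Two (higher) Lie groupoids are {\bf Morita equivalent} if they have a common hypercover.

For $k\geq0$, the germs at $0$ of smooth maps $\R^k\to X_n$ into a simplicial manifold $X$ form a simplicial set $X^{[k]}$. A hypercover induces trivial fibrations on germs. A higher vector bundle induces left fibrations on germs, because its horn maps are surjective vector bundle maps by Lemma \ref{lem:lifts}.

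For a simplicial vector bundle $X$, let $C_{lin}(X)$ be the complex of smooth fiberwise linear functions, with differential $\sum(-1)^id_i^*$. The next lemma is standard cohomological descent, combined with the linearization of \cite{cd}; compare \cite[\S6]{dhos}.

\begin{lemma}\label{lem:descent}
Let $Y\to X$ be a map of simplicial vector bundles, possibly over different bases, such that every $Y^{[k]}\to X^{[k]}$ is a weak equivalence. Then $C_{lin}(X)\to C_{lin}(Y)$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Exactness of abelian sheaves on the site of manifolds is detected on germs, and the free sheaf $\Z[X_n]$ has germs $\Z[X_n^{[k]}]$. So the cone of $\Z[Y_\bullet]\to\Z[X_\bullet]$ is exact. For a manifold $M$ we have $\mathrm{Ext}^i(\Z[M],C^\infty)=H^i(M,C^\infty)=0$ when $i>0$. The cone, being nonnegatively graded, therefore stays exact under $\Hom(-,C^\infty)$. This says that $C^\infty(X_\bullet)\to C^\infty(Y_\bullet)$ is a quasi-isomorphism. The linear functions are a natural retract, via the fiberwise derivative at the zero section.
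\end{proof}

\section{Acyclic bundles and weak equivalences}

We classify the acyclic higher vector bundles, and deduce that a weak equivalence becomes an isomorphism after adding acyclic summands. The pattern is the familiar one for chain complexes of projective modules.

\medskip

Given any vector bundle $P\to G_n$, define a simplicial vector bundle $I_n(P)$ by
$$I_n(P)_m=\bigoplus_{\alpha:[n]\hookrightarrow[m]}P_\alpha,\qquad \pi_\beta\theta^*=\pi_{\theta\beta}.$$
Here $P_\alpha$ is the pullback of $P$ along $\alpha^*:G_m\to G_n$, the $\pi_\alpha$ are the projections, and $\pi_\gamma=0$ when $\gamma$ is not injective. A vector is thus a labeling of the $n$-dimensional faces of a simplex. Every boundary can be filled, so $I_n(P)$ is an acyclic higher vector bundle. It has $K_n=P$ and $K_{n+1}=d_0^*P$, and its other $K_m$ vanish.

\begin{lemma}\label{lem:injective}
If $U'\subset U$ is a simplicial vector sub-bundle over $G$, every morphism $U'\to I_n(P)$ extends to $U$. The identity of $I_n(P)$ is homotopic to zero.
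\end{lemma}

\begin{proof}
Morphisms $\phi:U\to I_n(P)$ correspond to normalized bundle maps $c:U_n\to P$, through $\pi_\alpha\phi=c\,\alpha^*$. Embed $P$ as a summand of $G_n\times\R^a$. View a normalized map $U'_n\to P$ as an $\R^a$-valued function, and extend it linearly to $U_n$. Normalize the extension by Lemma \ref{lem:projector}, which does not change it on $U'_n$, and project back to $P$.

For the second claim, extend $(0,\id)$ from $I_n(P)\otimes\R[\partial\Delta[1]]$ to $I_n(P)\otimes\R[\Delta[1]]$.
\end{proof}

\begin{proposition}\label{prop:acyclic}
Let $A\in VB^N(G)$ be acyclic. The vectors of $A_n$ all of whose faces vanish form a sub-bundle $P_n$, with $P_0=A_0$, and $A\cong\bigoplus_{n<N}I_n(P_n)$.
\end{proposition}

\begin{proof}
Let $A^{(n)}\subset A$ consist of the simplices $\Delta[m]\to A$ that vanish on the $(n-1)$-skeleton, so that $A^{(0)}=A$. Suppose that $A^{(n)}$ is a sub-bundle. Then so is $P_n=A^{(n)}_n$, and the identity of $P_n$ defines a morphism $A^{(n)}\to I_n(P_n)$ with kernel $A^{(n+1)}$. This morphism is onto: a vector of $I_n(P_n)_m$ gives a lift on the $n$-skeleton of $\Delta[m]$, which extends because $A\to G$ is a trivial fibration. Hence $A^{(n+1)}$ is a sub-bundle too.

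Extend these morphisms to $A$ by Lemma \ref{lem:injective}. Together they give a map $A\to\bigoplus_nI_n(P_n)$ that sends $A^{(k)}$ into the summands with $n\geq k$ and is an isomorphism on successive quotients. The filtrations are finite at each level, so the map is an isomorphism. Finally, $d_0^*P_n$ is a summand of $K_{n+1}$, so $P_n=0$ for $n\geq N$.
\end{proof}

\begin{proposition}\label{prop:whitehead}
Let $\phi:V\to W$ be a weak equivalence in $VB^N(G)$. There are acyclic $A,A'\in VB^N(G)$ and an isomorphism $V\oplus A\cong W\oplus A'$ whose component $V\to W$ is $\phi$. In particular, $\phi$ is a homotopy equivalence.
\end{proposition}

\begin{proof}
Let $W^I$ be the simplicial vector bundle whose fiber over $g\in G_n$ consists of the lifts $\Delta[n]\times\Delta[1]\to W$ of $g\circ\pr$, see Lemma \ref{lem:lifts}. We have $W^I=W\oplus A$, where $W$ stands for the constant paths and $A$ for the paths starting at zero. By (F1), $A\to G$ is a trivial fibration.

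The order of $A$ can be computed over a vertex $x$. By Dold--Kan, a vector of $K_n(A)$ over $x$ is a chain map into the core of $W|_x$ from the normalized chains of $\Delta[n]\times\Delta[1]$ relative to $(\Lambda^0[n]\times\Delta[1])\cup(\Delta[n]\times\{0\})$. This relative complex is exact and vanishes below degree $n-1$. If $n>N$, the chain map vanishes in degrees $\geq n$, and then also in degree $n-1$, where every chain is a boundary. So $A$ has order $N$.

Evaluation at the end of a path gives a composite
$$V\oplus A\cong V\times_WW^I\longrightarrow V\times_GW\longrightarrow W$$
that restricts to $\phi$ on $V$. The first arrow is a left fibration by (F1), and the second is a base change of $V\to G$. The fibers of the composite are the homotopy fibers of the maps $V|_x\to W|_x$, so it is a trivial fibration by (F3). It is therefore onto, and its kernel $A'$ is an acyclic higher vector bundle of order $N$. By Proposition \ref{prop:acyclic} and Lemma \ref{lem:injective}, the inclusion of $A'$ has a retraction, which gives the isomorphism. The same two results show that the identities of $A$ and $A'$ are homotopic to zero.
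\end{proof}

\begin{remark}
A functor that inverts weak equivalences inverts $W\to W^I$, and so identifies homotopic maps. Hence the homotopy category $VB^N[G]$ is also the localization of $VB^N(G)$ at the weak equivalences.
\end{remark}

\section{Revisiting the semi-direct product}

We recall representations up to homotopy in a compact notation, and show that the semi-direct product represents linear cocycles. This description needs no Kan condition on the base.

\medskip

Let $E,F$ be bounded graded vector bundles over $G_0$. A {\bf cochain} $a$ of degree $|a|=k$ from $E$ to $F$ is a sequence of bundle maps $a_m:s^*E\to t^*F$ over $G_m$, $m\geq0$, where $a_m$ raises degrees by $m-k$. Put
\begin{align*}
(a\circ b)_m(g)&=\sum_{r=0}^m(-1)^{(m-r)|b|}\,a_{m-r}(t_{m-r}g)\,b_r(s_rg),\\
(\delta a)_m(g)&=\sum_{i=1}^{m-1}(-1)^{m-i}a_{m-1}(d_ig).
\end{align*}
A {\bf representation up to homotopy} on $E$ is a cochain $R$ of degree $1$ from $E$ to $E$ such that:
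\begin{enumerate}[RH1)]
\item $R_1$ is the identity on degenerate edges, and $R_m$ is normalized for $m\geq2$;
\item $\delta R=R\circ R$.
\end{enumerate}
We write $R$ for the structure of any representation. The normalized cochains from $E$ to $F$ form a complex $\Hom_G(E,F)$, with
$$Da=\delta a+(-1)^{|a|}R\circ a-a\circ R.$$
Its $0$-cocycles are the morphisms of \cite[\S4]{dht}. Up to the sign $(-1)^{|a|}$ this is the dg-category of \cite{ac}, as written in \cite{tr}, and its $H^0$ is the {\bf derived category}. When $E$ is the trivial line bundle with $R_1=\id$, we get the normalized complex computing cohomology with coefficients in $F$.

Now let $U$ be a simplicial vector bundle whose base maps to $G$. A {\bf linear cochain} $c\in L^k(U,F)$ is a sequence of smooth, fiberwise linear, normalized maps $c_m:U_m\to F_{m-k}$, sending a vector $v$ above $g\in G_m$ to the fiber over $t(g)$. Put
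$$(a\circ c)_m(v)=\sum_{r=0}^m(-1)^{(m-r)|c|}a_{m-r}(t_{m-r}g)\,c_r(s_rv),\qquad(\delta c)_m=\sum_{i=0}^{m-1}(-1)^{m-i}c_{m-1}d_i,$$
$$Dc=\delta c+(-1)^{|c|}R\circ c.$$
For both kinds of cochains, $\circ$ is associative and $\delta^2=0$. Sorting the faces according to the factor they affect gives
$$\delta(a\circ c)=a\circ\delta c+(-1)^{|c|}\delta a\circ c.$$

\begin{lemma}\label{lem:calculus}
Assume only RH1), and put $\Omega=\delta R-R\circ R$. Then $\circ$ and $D$ preserve normalized cochains, $\Omega$ is normalized, and for a linear cochain $c$ we have
\begin{equation}\label{eq:calculus}
D(a\circ c)=a\circ Dc+(-1)^{|c|}Da\circ c,\qquad D^2c=\Omega\circ c,\qquad D\Omega=0.
\end{equation}
\end{lemma}

\begin{proof}
The identities follow by expanding with the three rules above.

Consider an $m$-simplex in the image of $u_j$. Its face $s_r$ is degenerate if $r>j$, and its face $t_{m-r}$ is degenerate if $r\leq j$. So products of normalized cochains are normalized. In $Dc$, the only possible contribution of $R\circ c$ comes from $r=j=m-1$, and it supplies the term $i=m$ missing from $\delta c$. In $Da$, the product $a\circ R$ likewise supplies the term $i=0$ when $j=0$. In either case only the terms $i=j$ and $i=j+1$ are left, and they cancel.

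Finally, write $R=R_1+R'$ with $R'$ normalized. Then
$$\Omega=(\delta R_1-R_1\circ R_1)+(\delta R'-R_1\circ R'-R'\circ R_1)-R'\circ R'.$$
The last two summands are normalized by what we just proved. The first is $g\mapsto R_1(d_0g)R_1(d_2g)-R_1(d_1g)$, which vanishes on degenerate triangles.
\end{proof}

The formulas for $L(U,F)$ also make sense, without smoothness or linearity, on any simplicial set over $G$. In degree $0$, the equation $Dc=0$ on an $m$-simplex $v$, $m\geq1$, reads
\begin{equation}\label{eq:cocycle}
c(d_0v)=(-1)^{m-1}\sum_{r=0}^mR_{m-r}(t_{m-r}g)\,c(s_rv)-\sum_{i=1}^{m-1}(-1)^ic(d_iv).
\end{equation}

\begin{definition}
For $F\in Rep^N_{\geq0}(G)$, the fiber of the {\bf semi-direct product} $G\ltimes F$ over $g\in G_n$ is the space of normalized $0$-cocycles on $g:\Delta[n]\to G$ with values in $F$. Simplicial operators act by precomposition, and a morphism $\psi$ acts by $c\mapsto\psi\circ c$. The {\bf tautological cocycle} is $\tau(c)=c(\iota)$.
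\end{definition}

\begin{proposition}\label{prop:universal}
$G\ltimes F$ is a higher vector bundle with $K_n=t^*F_n$, and it agrees with that of \cite{dht} over a higher Lie groupoid. For every simplicial vector bundle $U\to G$, the map $\phi\mapsto\tau\phi$ is a bijection from the morphisms $U\to G\ltimes F$ onto $Z^0L(U,F)$.
\end{proposition}

\begin{proof}
Take a cocycle $c$ on $\Lambda^k[n]$, $k<n$, and prescribe $c(\iota)$ arbitrarily. Exactly one value of $c(d_k\iota)$ makes $Dc(\iota)=0$. With that value, $Dc$ is supported on $d_k\iota$, and $0=D(Dc)(\iota)=\pm Dc(d_k\iota)$. So cocycles on left horns extend, and the extensions are parametrized by $c(\iota)$.

Building $\Delta[n]$ by $0$-horns, we see that the values $c(\alpha)$ on the injections $\alpha:[k]\to[n]$ with $\alpha(0)=0$ are free coordinates. They define the vector bundle structure and show that $K_n=t^*F_n$. In these coordinates, degeneracies and positive faces act by relabeling, and $d_0$ is given by \eqref{eq:cocycle}. These operators are smooth, and they are those of \cite[\S6]{dht}.

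The inverse of the last map sends $\eta$ to the morphism $\eta^\sharp$ given by $\eta^\sharp(v)(\theta)=\eta(\theta^*v)$.
\end{proof}

The construction commutes with pullbacks and direct sums. So, given $q:H\to G$, $V\in VB^N(H)$ and $E\in Rep^N_{\geq0}(G)$, a cocycle $\eta\in Z^0L(V,E)$ is the same as a morphism $\eta^\sharp:V\to q^*(G\ltimes E)$. We call $\eta$ a {\bf splitting} if $\eta^\sharp$ is a weak equivalence.

For $y\in H_0$, equation \eqref{eq:cocycle} says that $\eta$ restricts to a chain map from $V|_y$, with differential $(-1)^{m-1}\sum(-1)^id_i$ in degree $m$, to $(E|_{q(y)},R_0)$. Since $\tau$ is an isomorphism on cores, $\eta$ is a splitting if and only if all these chain maps are quasi-isomorphisms.

\begin{lemma}\label{lem:homotopy}
Let $U,U'$ be simplicial vector bundles whose bases map to $G$, let $F$ be a representation up to homotopy of $G$, and let $h:U\times\Delta[1]\to U'$ be a smooth, fiberwise linear simplicial map over $G$. Its ends $\phi_0,\phi_1$ induce chain homotopic maps $L(U',F)\to L(U,F)$.
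\end{lemma}

\begin{proof}
Let $\chi_j:[m+1]\to[1]$ send exactly $0,\dots,j$ to $0$. Put $h_j(v)=h(u_jv,\chi_j)$ and
$$(\Pi c)_m=\sum_{j=0}^m(-1)^{m-j}c_{m+1}h_j.$$
Each $h_j$ preserves degenerate simplices and the last vertex in $G$, so $\Pi$ is well defined, of degree $-1$. The usual cancellation for the prism operator, with the last face omitted, gives $\Pi\delta c+\delta\Pi c=-c\,d_0h_0=-c\phi_1$.

Consider now the term of $\Pi(R\circ c)_m$ indexed by $j$ and $r$. If $r\leq j$, then $R$ is evaluated on a degenerate simplex. Only $r=j=m$ contributes, and it gives $(-1)^{|c|}c\phi_0$. If $r>j$, then $s_rh_j=h_js_{r-1}$ and $t_{m+1-r}(u_jg)=t_{m+1-r}(g)$, and these terms add up to $R\circ\Pi c$. Therefore $\Pi Dc+D\Pi c=c\phi_0-c\phi_1$.
\end{proof}

\section{Resolving higher vector bundles by prisms}

Throughout this section $q:H\to G$ is a hypercover and $V\in VB^N(H)$. We enlarge $V$ to a bisimplicial vector bundle, use it to descend the core of $V$ to $G_0$, and compare its cochains with those of $V$.

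\medskip

Let $B_{n,p}$ be the set of pairs formed by $g\in G_n$ and a lift $\Delta[n]\times\Delta[p]\to H$ of $g\circ\pr$. Adding the nondegenerate simplices of the prism one at a time, we obtain $B_{n,p}$ from $G_n$ by successive base changes of the maps $H_m\to M_m$. So it is a manifold, and $B_{n,p}\to G_n$ is a surjective submersion.

The {\bf space of prisms} $X_{n,p}$ is defined in the same way, with lifts to $V$. By Lemma \ref{lem:lifts}, $X\to B$ is a bisimplicial vector bundle. We keep $d_i,u_j,s_r$ for the operators in the first index, and write $\partial_i$ for the faces in the second. Note that $X_{\bullet,0}=V$, and that $V|_y\subset X_{0,\bullet}$ for each $y\in H_0$.

For $O\subset G_n$ open, put $\M_n(O)=C_{lin}(X_{n,\bullet}|_O)$. This defines a cochain complex of sheaves of $C^\infty$-modules on $G_n$. Given a section $b:O\to H_n$ of $q$, let $Y_b\subset X_{n,\bullet}$ be the simplicial vector bundle over the manifold $O$ whose fiber at $g$ consists of the prisms lifting $b(g)\circ\pr$.

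\begin{lemma}\label{lem:local}
The restriction $\M_n(O)\to C_{lin}(Y_b)$ is a quasi-isomorphism. For each $g\in O$, the map $s:Y_b|_g\to V|_{s(b(g))}$ is a weak equivalence.
\end{lemma}

\begin{proof}
Pass to germs, and work over a fixed germ $\gamma$ of a map into $O$. There, $B_{n,\bullet}^{[k]}$ is the space of lifts of $\gamma:\Delta[n]\to G^{[k]}$ along a trivial fibration, so it is a contractible Kan complex. The projection onto it from $X^{[k]}_{n,\bullet}$ is a left fibration by (F1), hence a Kan fibration by (F2). Its fiber at the vertex $b\gamma$ is the part of $Y_b^{[k]}$ over $\gamma$. The inclusion of this fiber is then a weak equivalence, and Lemma \ref{lem:descent} applies.

The second map is a trivial fibration, by (F1) applied to $\{0\}\subset\Delta[n]$.
\end{proof}

\begin{definition}
A {\bf descended core} for $V$ is a chain complex $(E,R_0)$ of vector bundles over $G_0$ in degrees $0,\dots,N$, together with smooth fiberwise linear maps $e_p:X_{0,p}\to E_p$ over $G_0$. We require that $R_0e_p=\sum_i(-1)^ie_{p-1}\partial_i$, and that $e:V|_y\to E|_{q(y)}$ be a quasi-isomorphism for every $y\in H_0$.
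\end{definition}

When $q=\id$ we can take the core of $V$, with the Dold--Kan projection. In general we use the classical way of resolving a perfect complex, compare \cite{sga6,wei}.

\begin{proposition}\label{prop:core}
A descended core exists.
\end{proposition}

\begin{proof}
For a local section $b$ of $H_0\to G_0$, let $Q_b$ be the dual of the pullback along $b$ of the core of $V$. It is a cochain complex of vector bundles in degrees $0,\dots,N$. Lemma \ref{lem:local} and Dold--Kan give a quasi-isomorphism of sheaves $\M_0\to Q_b$ over the domain of $b$. Any open cover of a finite-dimensional manifold is refined by finitely many families of disjoint open sets. So there is a \emph{finite} open cover $\{O_i\}$ of $G_0$ with sections $b_i$.

By descending induction on $k=N+1,\dots,0$, we construct a complex $P$ of trivial bundles in degrees $k,\dots,N$ and a chain map $P\to\M_0$ whose cone $C$, with $C^j=\M_0^j\oplus P^{j+1}$, is exact in degrees $\geq k$. For $k=N+1$ take $P=0$.

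Suppose this is done for $k+1$. Over $O_i$, the cone $C$ is quasi-isomorphic to the cone $C_i$ of $P\to Q_{b_i}$, which is a bounded complex of vector bundles, exact in degrees $>k$. The $k$-cocycles of $C_i$ form a vector bundle, so the cohomology sheaf $\mathcal H^k(C)|_{O_i}$ is generated by finitely many sections. Multiply them by a partition of unity subordinate to $\{O_i\}$, extend by zero, and lift to cocycles. We obtain finitely many global $k$-cocycles of $C$ that generate $\mathcal H^k(C)$. Let $P^k$ be the trivial bundle with these as a basis. The two components of $P^k\to C^k$ extend the chain map and, up to sign, the differential of $P$. The new cone is exact in degrees $\geq k$.

When $k=0$, the only remaining cohomology is $J=\mathcal H^{-1}(C)=\ker(P^0\to\M_0^0\oplus P^1)$. Over $O_i$ it coincides, inside $P^0$, with the $(-1)$-cocycles of $C_i$. So $J$ is a sub-bundle, and its rank is constant by an Euler characteristic count. Replacing $P^0$ by $P^0/J$ makes $P\to\M_0$ a quasi-isomorphism.

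Let $E$ be the dual of $P$, and let $e$ be the transpose of this map. Given $y\in H_0$, choose a local section $b$ through $y$. The cone of $P\to Q_b$ is a bounded exact complex of vector bundles, so its fiber at $q(y)$ is exact. This is the required condition at $y$.
\end{proof}

Let $F$ be a bounded representation up to homotopy of $G$. The {\bf total complex} $\T(F)$ consists, in degree $k$, of the families of smooth fiberwise linear maps
$$c_{n,p}:X_{n,p}\to F_{n+p-k}$$
that cover $t:G_n\to G_0$ and are normalized in the first index. Define $\delta c$ and $a\circ c$ as before, acting on the first index and with $|c|=k$ in the signs. Put
$$(c\partial)_{n,p}=(-1)^n\sum_{i=0}^p(-1)^ic_{n,p-1}\partial_i,\qquad Dc=\delta c+(-1)^{|c|}R\circ c-c\partial.$$
We have $(c\partial)\partial=0$, $\delta(c\partial)=-(\delta c)\partial$ and $a\circ(c\partial)=(a\circ c)\partial$. Hence Lemma \ref{lem:calculus} holds for $\T(F)$ too, again assuming only RH1). Since $F$ is bounded, the filtrations of $\T(F)$ by $n$ and by $p$ are finite in each degree.

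\begin{lemma}\label{lem:edge}
The map $\T(F)\to L(V,F)$, $c\mapsto c_{\bullet,0}$, is a surjective quasi-isomorphism.
\end{lemma}

\begin{proof}
Surjectivity is clear. Multiplying a component $c_{n,p}$ with values in $F_j$ by $(-1)^{pj}$ identifies $\T(F)$ with the total complex of the cosimplicial complex $p\mapsto L(X_{\bullet,p},F)$. The contraction of $\Delta[p]$ to its first vertex gives a deformation retraction over $G$ of $X_{\bullet,p}$ onto $V$. By Lemma \ref{lem:homotopy}, the first page of the spectral sequence is the constant cosimplicial space with value the cohomology of $L(V,F)$. The second page is then that cohomology, concentrated in $p=0$.
\end{proof}

\begin{lemma}\label{lem:two-edges}
Let $E\in Rep^N_{\geq0}(G)$ and $f\in Z^0\T(E)$. Then $f_{\bullet,0}$ is a splitting if and only if $(E,f_{0,\bullet})$ is a descended core.
\end{lemma}

\begin{proof}
Fix $y\in H_0$, and restrict $f$ to the bisimplicial vector space of maps $\Delta[n]\times\Delta[p]\to V|_y$. By RH1), the equation $Df=0$ says that $f$ is a chain map to $E|_{q(y)}$ from the total complex of this space, with differential $(-1)^n\big(\sum(-1)^i\partial_i-\sum(-1)^id_i\big)$. In either direction, all faces and degeneracies are homotopy equivalences. So the inclusions of the edges $n=0$ and $p=0$ into the total complex are both quasi-isomorphisms. Thus $f$ is a quasi-isomorphism on one edge if and only if it is on the other.
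\end{proof}

Write $\gr^n\T(F)$ and $\gr^n\Hom_G(E,F)$ for the spaces of components $c_n=c_{n,\bullet}$ and $a_n$. Their induced differentials are
$$D_0c_n=(-1)^{|c|}R_0c_n-c_n\partial,\qquad D_0a_n=(-1)^{|a|}R_0a_n-(-1)^na_nR_0.$$
These involve only $R_0$, so they make sense when $E$ and $F$ are just chain complexes.

\begin{proposition}\label{prop:graded}
If $(E,e)$ is a descended core and $F$ is a bounded chain complex of vector bundles over $G_0$, then
$$\nu:\gr^n\Hom_G(E,F)\to\gr^n\T(F),\qquad\nu(a)=a\,e\,s,$$
is a quasi-isomorphism for every $n$.
\end{proposition}

\begin{proof}
Filtering by the degree of $F$, we may assume that $F$ is a single vector bundle. Both sides are additive in $F$, and $F$ is a summand of a trivial bundle, so we may assume $F=\R$.

Consider first the map without normalization. It is obtained by taking global sections of a map of complexes of sheaves $s^*E^*\to\M_n$ on $G_n$. For a local section $b$, its composite with the restriction to $Y_b$ is the transpose of $es:Y_b\to s^*E$. This is a fiberwise quasi-isomorphism, by the second part of Lemma \ref{lem:local} and the hypothesis on $e$. It is therefore a homotopy equivalence. By the first part of that lemma, $s^*E^*\to\M_n$ is a quasi-isomorphism of sheaves, and hence of global sections.

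The maps $es:X_{n,p}\to s^*E_p$ commute with the degeneracies and the positive faces in the first index. By Lemma \ref{lem:projector}, $\nu$ is a retract of the quasi-isomorphism just obtained.
\end{proof}

\section{Splitting and descent}

We extend a descended core to a representation up to homotopy, show that a splitting computes all linear cohomology, and deduce Theorem \ref{thm:main}. We keep the notation of the previous section.

\begin{theorem}\label{thm:splitting}
Let $(E,e)$ be a descended core for $V$. Then $R_0$ extends to a representation up to homotopy of $G$ on $E$ for which there is a splitting $\eta\in Z^0L(V,E)$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:two-edges}, it is enough to find $R$ satisfying RH1), and $f\in\T^0(E)$ with $f_0=e$, such that $\Omega=\delta R-R\circ R$ and $Df$ both vanish.

To start, let $R_1:s^*E\to t^*E$ be any degree-preserving bundle map that is the identity along the closed submanifold $G_0\subset G_1$. Put $R_m=0$ for $m\geq2$ and $f_m=0$ for $m\geq1$. Then $\Omega_0=0$ and $(Df)_0=0$.

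Let $n\geq1$, and suppose that $\Omega_m$ and $(Df)_m$ vanish for $m<n$. By Lemma \ref{lem:calculus}, both $\Omega_n$ and $\omega=(Df)_n$ are normalized. The $n$-th components of $D\Omega=0$ and $D^2f=\Omega\circ f$ read
$$D_0\Omega_n=0,\qquad D_0\omega=\nu(\Omega_n).$$
We apply Proposition \ref{prop:graded} with $F=E$. Since $\nu$ is injective in cohomology, there is $\rho\in\gr^n\Hom_G(E,E)$ of degree $1$ with $\Omega_n+D_0\rho=0$. Then $\omega+\nu(\rho)$ is a cocycle. Since $\nu$ is surjective in cohomology, after adding a cocycle to $\rho$ we can find $\varphi\in\gr^n\T(E)$ of degree $0$ such that
$$\Omega_n+D_0\rho=0,\qquad\omega+\nu(\rho)+D_0\varphi=0.$$
Replace $R_n$ by $R_n+\rho$ and $f_n$ by $f_n+\varphi$. This preserves RH1), because $\rho$ is normalized, and it does not affect the components of $\Omega$ and $Df$ below $n$. Their new $n$-th components are the two expressions just displayed, so they vanish.

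Step $n$ changes only $R_n$ and $f_n$, so the process defines the required $R$ and $f$.
\end{proof}

The next result extends the comparison between linear and projectable cochains of \cite{cd,dhos}, which concerns trivial coefficients on semi-direct products over Lie groupoids.

\begin{theorem}\label{thm:comparison}
If $\eta\in Z^0L(V,E)$ is a splitting, then for every bounded representation up to homotopy $F$ of $G$ the map
$$\Hom_G(E,F)\to L(V,F),\qquad a\mapsto a\circ\eta,$$
is a quasi-isomorphism.
\end{theorem}

\begin{proof}
A surjective quasi-isomorphism is surjective on cocycles. So Lemma \ref{lem:edge} gives $f\in Z^0\T(E)$ with $f_{\bullet,0}=\eta$, and $(E,f_0)$ is a descended core by Lemma \ref{lem:two-edges}. By \eqref{eq:calculus}, $a\mapsto a\circ f$ is a chain map $\Hom_G(E,F)\to\T(F)$. It preserves the filtrations by $n$, which are finite in each degree, and it induces $\nu$ on the graded pieces. It is then a quasi-isomorphism by Proposition \ref{prop:graded}. Compose it with the quasi-isomorphism of Lemma \ref{lem:edge}.
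\end{proof}

To pass from complexes to mapping spaces we need a piece of homological algebra.

\begin{lemma}\label{lem:pi}
Let $C_\bullet$ be a simplicial cochain complex that is contractible in each cochain degree, and whose faces and degeneracies are quasi-isomorphisms. Then $\pi_r(Z^0C_\bullet)\cong H^{-r}(C_0)$, naturally in $C$.
\end{lemma}

\begin{proof}
Let $N_r=\bigcap_{i>0}\ker d_i\subset C_r$ and $J_r=N_r\cap\ker d_0$, with $J_0=C_0$. By the first hypothesis, the sequences $0\to J_{r+1}\to N_{r+1}\to J_r\to0$ are exact. Normalization is an exact functor, so $N_{r+1}$ is acyclic by the second hypothesis. Hence $H^0(J_r)\cong H^{-r}(C_0)$. Moreover, every cocycle of $N_{r+1}$ is a coboundary, so $d_0(Z^0N_{r+1})$ is the space of $0$-coboundaries of $J_r$. Thus $\pi_r(Z^0C_\bullet)=Z^0J_r/d_0(Z^0N_{r+1})=H^0(J_r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Given $V\in VB^N(H)$, Proposition \ref{prop:core} and Theorem \ref{thm:splitting} provide $E$ and a weak equivalence $V\to\Phi(E)$. It is a homotopy equivalence by Proposition \ref{prop:whitehead}. This proves i).

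For ii), consider the simplicial cochain complexes
$$C_r=\Hom_{G\times\Delta[r]}(E,F),\qquad C'_r=L(\Phi E\times\Delta[r],F).$$
We have $Z^0C_\bullet=\Map(E,F)$ by definition, and $Z^0C'_\bullet=\Map(\Phi E,\Phi F)$ by Proposition \ref{prop:universal}. The functor $\Phi$ is induced by the map $C_\bullet\to C'_\bullet$, $a\mapsto a\circ\tau$. Each $C_r\to C'_r$ is a quasi-isomorphism, by Theorem \ref{thm:comparison} for the hypercover $H\times\Delta[r]\to G\times\Delta[r]$.

Both $C$ and $C'$ are contractible in each cochain degree, because a cochain over $\partial\Delta[r]$ extends by zero to one over $\Delta[r]$. The operators of $C'$ are quasi-isomorphisms by Lemma \ref{lem:homotopy}, and hence so are those of $C$. Lemma \ref{lem:pi} identifies the map on $\pi_r$ with the isomorphism $H^{-r}\Hom_G(E,F)\to H^{-r}L(\Phi E,F)$. A linear map of simplicial vector spaces with this property is a homotopy equivalence.
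\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Part a) follows from the theorem for $\id_G$ and for $q$, since $\Phi=q^*\circ\ltimes$.

For b), the axioms and the complexes $\Hom_G(E,F)$ are unchanged by a common shift of the gradings, so we may work in degrees $0,\dots,N$. In the sequence
$$\Hom_G(E,F)\xrightarrow{\ q^*\ }\Hom_H(q^*E,q^*F)\xrightarrow{\ \circ\tau\ }L(\Phi E,F),$$
the second map and the composite are quasi-isomorphisms, by Theorem \ref{thm:comparison} for $\id_H$ and for $q$. So the first map is one as well. Given $E'\in Rep^N_{\geq0}(H)$, Theorem \ref{thm:main} for $q$ provides $E$ with $H\ltimes E'\simeq H\ltimes q^*E$. The same theorem for $\id_H$ then gives $E'\simeq q^*E$.
\end{proof}

\begin{example}\
\begin{enumerate}[a)]
\item When $q=\id$, every higher vector bundle is homotopy equivalent to the semi-direct product of a representation on its own core. For the tangent bundle of a higher Lie groupoid, this gives an adjoint representation, compare \cite{tr}.
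\item Over a higher Lie groupoid, the morphisms coming from representations are weakly flat \cite[\S6]{dht}. So every morphism between semi-direct products is homotopic to a weakly flat one.
\item When $G$ is a manifold, every bounded representation up to homotopy of a hypercover of $G$ glues to a bounded complex of vector bundles. No compactness is needed.
\end{enumerate}
\end{example}

\section{Classifying higher vector bundles}

We now leave the homotopy category. Combining the splitting theorem with the structure of acyclic bundles, we determine which bundles are stably semi-direct products.

\medskip

Write $KO(M)$ for the Grothendieck group of vector bundles over $M$. Two bundles have the same class if and only if they become isomorphic after adding the same trivial bundle. For $P\to G_n$, put $\langle P\rangle=[P]-t^*[P|_{G_0}]$, so that $\kappa_n(V)=\langle K_n\rangle$. Every element of $KO(G_n,G_0)$ can be written as $[P]-[\R^a]$, and it is then equal to $\langle P\rangle$.

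The classes $\kappa_n$ are additive, and they vanish on semi-direct products by Proposition \ref{prop:universal}. Since $td_0=t$, for an acyclic bundle we have
\begin{equation}\label{eq:kappa}
\kappa_n\Big(\bigoplus_mI_m(P_m)\Big)=\langle P_n\rangle+d_0^*\langle P_{n-1}\rangle,\qquad\langle P_0\rangle=0.
\end{equation}

\begin{lemma}\label{lem:pulled-back}
An acyclic bundle $\bigoplus_{n<N}I_n(P_n)$ is isomorphic to a semi-direct product if and only if each $P_n$ is isomorphic to a pullback along $t:G_n\to G_0$.
\end{lemma}

\begin{proof}
In $\bigoplus I_m(P_m)$, the $n$-simplices with all faces zero form the bundle $P_n$. In $G\ltimes E$, equation \eqref{eq:cocycle} shows that $d_0:K_n\to K_{n-1}$ is $\pm t^*R_0$, so they form $t^*\ker(R_0|_{E_n})$. This proves that the condition is necessary.

Conversely, let $Q\to G_0$ be a vector bundle. The core $E$ of $I_n(t^*Q)$ is an isomorphism $Q\to Q$ placed in degrees $n+1$ and $n$. By Theorem \ref{thm:splitting} with $q=\id$, it carries a representation up to homotopy. Then $G\ltimes E$ is acyclic, and Proposition \ref{prop:acyclic} together with the previous paragraph gives $G\ltimes E\cong I_n(t^*Q)$. Now take direct sums.
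\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:K}]
Adding an acyclic semi-direct product changes neither the homotopy type nor the classes $\kappa_n$, so the map is well defined.

The system \eqref{eq:kappa} is triangular. Hence any values of $\kappa_1,\dots,\kappa_{N-1}$ are attained by some acyclic $A\in VB^N(G)$. The bundles $(G\ltimes E)\oplus A$ then show that the map is onto.

Suppose that $V$ and $W$ have the same image. They are homotopy equivalent, so Propositions \ref{prop:acyclic} and \ref{prop:whitehead} give
$$V\oplus\bigoplus_{n<N}I_n(P_n)\ \cong\ W\oplus\bigoplus_{n<N}I_n(P'_n).$$
By \eqref{eq:kappa} and induction, $\langle P_n\rangle=\langle P'_n\rangle$ for all $n<N$. Choose $Q_n$ with $P_n\oplus Q_n$ trivial. Then $\langle P'_n\oplus Q_n\rangle=0$. After adding a trivial bundle to $Q_n$, both $P_n\oplus Q_n$ and $P'_n\oplus Q_n$ are therefore pullbacks along $t$. Add $\bigoplus I_n(Q_n)$ to both sides above. By Lemma \ref{lem:pulled-back}, the result is a stable isomorphism between $V$ and $W$. This proves the bijection, and the vanishing criterion follows by comparing $V$ with $G\ltimes E_V$.

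Finally, given $V$, choose an acyclic $A\in VB^N(G)$ with $\kappa_n(A)=-\kappa_n(V)$ for $0<n<N$. Then $V\oplus A\oplus T\cong(G\ltimes E_V)\oplus T'$ for some acyclic semi-direct products $T,T'$, and the right-hand side is a semi-direct product.
\end{proof}

\begin{example}\label{ex:K}\
\begin{enumerate}[a)]
\item When $N\leq1$ there are no $K$-theory classes. This agrees with the fact that every VB-groupoid is a semi-direct product \cite{gsm}.
\item For the group $G=S^1$ we have $KO(G_1,G_0)=\Z/2$. So each homotopy class of three-term representations underlies exactly two stable classes of bundles of order $2$. The bundle without cleavages of \cite[\S5]{dht} is $I_1$ of the M\"obius band. It is the nontrivial class over the zero representation.
\item Let $S$ be a pointed manifold, and let $G_n$ be the manifold of labelings of the edges of $\Delta[n]$ by points of $S$, degenerate edges carrying the base point. This is a Lie $2$-groupoid and a hypercover of a point. We have $\kappa_1(TG)=[TS]-\dim S$, which is nonzero for $S=\R P^2$. So even a tangent bundle need not be stably a semi-direct product, and the set of stable classes is not Morita invariant.
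\item Let $G$ be the pair groupoid of $S^2$ and $V=I_1(s^*TS^2)$. Then $\kappa_1(V)=0$, since $TS^2$ is stably trivial. But $s^*TS^2$ is nontrivial on the fibers of $t$, so $V$ is not a semi-direct product, by Lemma \ref{lem:pulled-back}. Stabilization therefore cannot be dropped from Theorem \ref{thm:K}.
\end{enumerate}
\end{example}

\section{Future directions and open problems}

We close with two questions that our arguments leave open.

\subsection*{Unstable obstructions}

Lemma \ref{lem:pulled-back} decides when an acyclic bundle is isomorphic to a semi-direct product. For other bundles we have only the stable answer, and Example \ref{ex:K}\,d) shows that further obstructions exist.

\begin{problem}
Find a complete set of obstructions for an arbitrary higher vector bundle to be isomorphic to a semi-direct product.
\end{problem}

\subsection*{Unbounded complexes}

Boundedness was used to start the induction in Proposition \ref{prop:core} and to make our filtrations finite in each degree.

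\begin{problem}
Decide whether Corollary \ref{cor:main}\,b) holds for unbounded graded vector bundles of finite rank in each degree.
\end{problem}

\end{document}
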